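\documentclass[11pt,leqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{outline}[equation]{Outline}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Calk}{Calk}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\map}{map}
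\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Catperf}{\mathbf{Cat}^{\mathrm{perf}}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\An}{\mathbf{An}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Mot}{\mathbf{Mot}^{\mathrm{loc}}}
\newcommand{\Funex}{\Fun^{\mathrm{ex}}}
\newcommand{\Lcont}{L^{\mathrm{cont}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ac}{\mathrm{a}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Localizing invariants of constructible sheaves\\ with infinitely many strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

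\begin{document}
\maketitle

\begin{abstract}
Bai and Haine split a localizing invariant of the $\infty$-category of constructible sheaves along the strata, provided that the stratifying poset is finite or the invariant is finitary. We show that it suffices for the poset to be a union of fewer than $\aleph_\omega$ antichains, or for the invariant to be $\aleph_n$-finitary for some $n$. Conversely, over every poset that is not a union of fewer than $\beth_\omega$ antichains, some accessible localizing invariant fails to split. Under the generalized continuum hypothesis the two bounds coincide. The same method shows that every $\aleph_n$-finitary localizing invariant factors through localizing motives. For sheaves with compact stalks the answer does not depend on cardinal arithmetic: $\K$-theory is always the product of the contributions of the strata if and only if the poset is a countable union of antichains.
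\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This paper studies when the localizing invariants of an $\infty$-category of constructible sheaves are independent of how the strata are glued together. Let $(\X,P)$ be an exodromic stratified $\infty$-topos \cite{HPT}, let $\E$ be a dualizable stable $\infty$-category, and let $L$ be a localizing invariant with continuous extension $\Lcont$. The main theorem of Bai and Haine \cite[\S3.1]{BH} says that if \emph{$P$ is finite or $L$ is finitary}, then
\begin{equation}\label{eq:BH}
\Lcont(\Cons_P(\X;\E))\simeq\bigoplus_{p\in P}\Lcont(\LC(\X_p;\E)).
\end{equation}
This is closely related to Efimov's theorem on infinite semi-orthogonal decompositions \cite[Proposition 4.14]{E24} and to Lehner's computations for sheaves on stably compact spaces \cite{Leh}. Both of these concern finitary invariants.

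Formula \eqref{eq:BH} combines two assertions. One is that $L$ preserves direct sums. This is needed even when $P$ is discrete, and has nothing to do with gluing. The other is that $\Lcont$ inverts the functor
\[
\prod_{p\in P}\LC(\X_p;\E)\longrightarrow\Cons_P(\X;\E)
\]
left adjoint to restriction, whose source is the direct sum in dualizable $\infty$-categories. We refer to the second assertion as the \emph{splitting}. The strongest form of it that we know in the literature comes from combining \eqref{eq:BH} with a theorem of Ramzi, Sosnilo, and Winges \cite{RSW}, which rests on work of Efimov \cite{E25b}. It says that the splitting holds if $L$ is \emph{$\aleph_1$-finitary}, that is, preserves $\aleph_1$-filtered colimits. We weaken the hypotheses on both $P$ and $L$, and show that they cannot be removed.

\begin{notation}
For a poset $P$, let $\ac(P)$ be the least cardinal $\kappa$ such that $P$ is a union of $\kappa$ antichains. Thus $\ac(P)\leq|P|$, with equality if $P$ is totally ordered, and $\ac(P)=\dim(P)+1$ if $P$ has finite Krull dimension.
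\end{notation}

\begin{theorem}[Corollaries \ref{cor:functors} and \ref{cor:sheaves}]\label{thm:A}
Suppose that $\ac(P)<\aleph_\omega$, or that $L$ is $\aleph_n$-finitary for some $n<\omega$. Let $\E$ be dualizable. For every functor $\C\to P$ from a small $\infty$-category, left Kan extension from the fibers $\C_p$ induces an equivalence
\[
\Lcont\Big(\prod_{p\in P}\Fun(\C_p,\E)\Big)\simeq\Lcont(\Fun(\C,\E)).
\]
Hence, for every exodromic stratified $\infty$-topos $(\X,P)$,
\[
\Lcont\Big(\prod_{p\in P}\LC(\X_p;\E)\Big)\simeq\Lcont(\Cons_P(\X;\E)).
\]
\end{theorem}

In the first case nothing is assumed about $L$ or about the size of the strata. It is natural to hope that the splitting holds with no hypothesis at all. This is false.

\begin{theorem}[Proposition \ref{prop:failure}]\label{thm:B}
For every poset $P$ with $\ac(P)\geq\beth_\omega$, there is a $|P|^+$-finitary localizing invariant with values in spectra for which the splitting fails, already for $\C=P$ and $\E=\Sp$.
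\end{theorem}

\begin{remark}[sharpness]
Both theorems are proved in ZFC. Suppose that $\aleph_\omega=\beth_\omega$, as follows from the generalized continuum hypothesis. Then they give two complete answers:
\begin{enumerate}
\item All localizing invariants split over $P$ if and only if $\ac(P)<\aleph_\omega$.
\item For $\kappa$ regular, all $\kappa$-finitary localizing invariants split over all posets if and only if $\kappa<\aleph_\omega$.
\end{enumerate}
So neither bound in Theorem \ref{thm:A} can be raised to a larger aleph in ZFC. Nor can $\beth_\omega$ be replaced by $\aleph_\omega$ in Theorem \ref{thm:B}; see Example \ref{ex:reals}. When $\aleph_\omega<\beth_\omega$, we do not decide what happens for a general poset with $\aleph_\omega\leq\ac(P)<\beth_\omega$. The remaining hypothesis, exodromy, cannot be dropped even for two strata and $L=\K$; see Example \ref{ex:spiral}.
\end{remark}

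Our method also extends the theorem of Ramzi--Sosnilo--Winges itself, which is the case $n=1$ of the next result. A \emph{motivic equivalence} is an exact functor inverted by all finitary localizing invariants.

\begin{theorem}[\S\ref{sec:motives}]\label{thm:C}
For every $n<\omega$, every $\aleph_n$-finitary localizing invariant inverts motivic equivalences, and hence factors through the $\infty$-category of localizing motives. There is a $\beth_\omega^+$-finitary localizing invariant that does not.
\end{theorem}

For sheaves with compact stalks, Bai and Haine prove a splitting when $P$ is finite and leave the infinite case open \cite[\S3.2]{BH}. We determine exactly the posets over which it holds.

\begin{theorem}[\S\ref{sec:small}]\label{thm:D}
The following conditions on a poset $P$ are equivalent.
\begin{enumerate}
\item The poset $P$ is a countable union of antichains.
\item For every exodromic $(\X,P)$, compactly generated stable $\E$, and localizing invariant $L$, restriction to the strata induces an equivalence
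\[
L(\Cons_P(\X;\E^\omega))\simeq L\Big(\prod_{p\in P}\LC(\X_p;\E^\omega)\Big).
\]
\item For all such $(\X,P)$ and $\E$, restriction induces an equivalence
\[
\K(\Cons_P(\X;\E^\omega))\simeq\prod_{p\in P}\K(\LC(\X_p;\E^\omega)).
\]
\item The pointwise Euler characteristic $\K_0(\Fun(P,\Sp^\omega))\to\prod_P\ZZ$ is injective.
\end{enumerate}
\end{theorem}

\begin{example}
Condition (1) holds if $P$ is countable, or if each element has finite height. So $\K(\Fun(\QQ,\Sp^\omega))\simeq\prod_\QQ\K(\mathbb S)$. Over $\RR$ or $\omega_1$, on the other hand, a class in $\K_0$ is not determined by its constructible function.
\end{example}

\begin{remark}[methods and antecedents]
The countable case is an Eilenberg swindle along a binary subdivision of $\QQ$. For $P=\mathbb N$ such swindles are familiar; compare the treatment of oplax limits in \cite{E25a}. To pass from $\aleph_n$ to $\aleph_{n+1}$, we approximate $\omega_{n+1}$ by the forests attached to Todorcevic's subadditive functions \cite{Tod}. The point is that for a fully faithful diagram on a forest of height $\omega$, the kernel of the map from the oplax colimit to the colimit again has a semi-orthogonal decomposition. Resolutions by directed categories also play a central role in \cite{E25b}.

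The invariant in Theorem \ref{thm:B} is the trace of a shift acting on the chains of $P$. It detects gluing because shift graphs have large chromatic number, a fact going back to Erd\H{o}s and Hajnal \cite{EH}. The cardinals $\aleph_\omega$ and $\beth_\omega$ also appear in the study of descendability of faithfully flat maps; see \cite[Proposition 3.32]{Mat} and \cite{Aok,Zel}.
\end{remark}

\begin{outline}
Section \ref{sec:background} fixes conventions and proves three combinatorial lemmas. Section \ref{sec:sod} contains the main induction, which treats semi-orthogonal decompositions and filtered colimits together. Section \ref{sec:splitting} deduces the theorems above and constructs the counterexamples.
\end{outline}

\section{Background}\label{sec:background}

\subsection{Localizing invariants}

\begin{recollection}\label{rec:loc}
Let $\Catperf$ denote the $\infty$-category of small idempotent complete stable $\infty$-categories. Its coproducts $\bigoplus_jA_j$ consist of the finitely supported families, and $\Ind(\bigoplus_jA_j)\simeq\prod_j\Ind(A_j)$. A \emph{Karoubi sequence} is a cofiber sequence in $\Catperf$ whose first functor is fully faithful. Direct sums, filtered colimits, and tensoring with a fixed object preserve Karoubi sequences. We write $\map$ for mapping spectra.

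A \emph{localizing invariant} is a pointed functor $L$ from $\Catperf$ to a cocomplete stable $\infty$-category that sends Karoubi sequences to cofiber sequences. No compatibility with filtered colimits is assumed. An \emph{$L$-equivalence} is a functor inverted by $L$. By additivity, $F\mapsto L(F)$ defines a homomorphism
\begin{equation}\label{eq:additivity}
\K_0(\Funex(A,B))\longrightarrow\pi_0\Map(L(A),L(B)).
\end{equation}
In particular, $L(A)=0$ if $A$ has an exact endofunctor $F$ with $F\simeq\id\oplus F$. Nonconnective $\K$-theory is a finitary localizing invariant that also preserves small products \cite{KW}.
\end{recollection}

\begin{recollection}\label{rec:coefficients}
Every dualizable $\E$ fits into a short exact sequence $\E\to\Ind(B')\to\Ind(B'')$ of strongly left adjoint functors, with $B',B''\in\Catperf$ \cite{E24}. Hence
\[
L_\E(A):=\Lcont(\Ind(A)\otimes\E)
\]
is the fiber of $L(A\otimes B')\to L(A\otimes B'')$. So $L_\E$ is a localizing invariant. It is $\kappa$-finitary if $L$ is, and it preserves direct sums if $L$ does.
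\end{recollection}

\begin{lemma}\label{lem:products}
For every set $S$, the functor $B\mapsto\prod_SB$ preserves Karoubi sequences.
\end{lemma}

\begin{proof}
Let $B'\to B\to B''$ be a Karoubi sequence. The mapping spectrum from $x$ to $y$ in the Verdier quotient is the filtered colimit of $\map(x,\cofib(z\to y))$ over $z\in B'_{/y}$. Products of spectra distribute over filtered colimits, so $\prod_SB/\prod_SB'\to\prod_SB''$ is fully faithful. It is surjective up to retracts, since $w\oplus\Sigma w$ lifts to $B$ for every $w\in B''$.
\end{proof}

\begin{recollection}
For $B\in\Catperf$ and a biexact functor $M\colon B^\op\times B\to\Sp$, the spectrum $\THH(B;M)$ is the trace of the corresponding colimit-preserving endofunctor of $\Ind(B)$; see \cite{HSS} for traces and their functoriality. It is exact in $M$ and preserves filtered colimits of pairs $(B,M)$. There are natural maps $M(x,x)\to\THH(B;M)$, written $m\mapsto[m]$. The class $[\id_{\mathbb S}]$ generates $\pi_0\THH(\Sp^\omega;\map)=\ZZ$. For an exact endofunctor $\sigma$ of $B$, put $\THH(B;\sigma):=\THH(B;\map(-,\sigma-))$.
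\end{recollection}

\begin{lemma}\label{lem:trace}
Let $B'\xrightarrow{i}B\xrightarrow{q}B''$ be a Karoubi sequence equipped with an endomorphism $(\sigma',\sigma,\sigma'')$. Then $\THH(B';\sigma')\to\THH(B;\sigma)\to\THH(B'';\sigma'')$ is a cofiber sequence.
\end{lemma}

\begin{proof}
After Ind-completion, $i$ and $q$ have colimit-preserving right adjoints, and there is a cofiber sequence $\sigma ii^R\to\sigma\to\sigma q^Rq$. Take traces. Cyclic invariance gives
\[
\tr(\sigma ii^R)\simeq\tr(\sigma'i^Ri)\simeq\tr(\sigma'),\qquad
\tr(\sigma q^Rq)\simeq\tr(\sigma''qq^R)\simeq\tr(\sigma'').
\]
The map on traces induced by a functor is by definition the composite of its unit, cyclic invariance, and its counit. So the resulting sequence is the one induced by $i$ and $q$.
\end{proof}

\subsection{Exodromy}

\begin{recollection}[{\cite{HPT}; see also \cite[\S\S1.2, 3.2]{BH}}]\label{rec:exodromy}
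An exodromic stratified $\infty$-topos $(\X,P)$ has a small exit-path $\infty$-category $\C$ with a functor to $P$. For dualizable $\E$ there are equivalences
\[
\Cons_P(\X;\E)\simeq\Fun(\C,\E),\qquad\LC(\X_p;\E)\simeq\Fun(\C_p,\E),
\]
compatible with restriction. If $\E$ is compactly generated, the same holds with $\E^\omega$ in place of $\E$. The $\infty$-topos $\Fun(P,\An)$ with its tautological stratification is exodromic, with $\C=P$.
\end{recollection}

\subsection{Posets}

The three lemmas below are classical. They are due in substance to Kurepa, Todorcevic \cite{Tod}, and Erd\H{o}s--Hajnal \cite{EH}, respectively. We prove them in the forms we use.

\begin{lemma}\label{lem:kurepa}
If $\ac(P)\leq\aleph_0$, there is a strictly increasing map $h\colon P\to\QQ$.
\end{lemma}

\begin{proof}
Partition $P$ into antichains $P_1,P_2,\dots$. For $p\in P_n$, define the ternary digits of $h(p)\in(0,1)$ as follows. For $m<n$, the $m$-th digit is $2$ if some element of $P_m$ lies below $p$, and is $0$ otherwise. The $n$-th digit is $1$, and the later digits are $0$.

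Let $p<p'$ with $p\in P_n$ and $p'\in P_{n'}$. Before position $\min(n,n')$, each digit of $h(p)$ is at most the corresponding digit of $h(p')$. At that position the two digits are $(1,2)$ if $n<n'$, and $(0,1)$ if $n'<n$. Hence $h(p)<h(p')$.
\end{proof}

A \emph{forest} is a poset in which the strict predecessors of each element $t$ are well-ordered. Their order type is denoted by $\hgt(t)$. A forest has \emph{height at most $\kappa$} if $\hgt(t)<\kappa$ for all $t$.

\begin{lemma}\label{lem:forests}
Let $\lambda$ be an infinite regular cardinal and $T$ a forest of height at most $\lambda^+$. The order of $T$ is the union of an increasing sequence of partial orders $(<_\xi)_{\xi<\lambda}$ such that each $T_\xi:=(T,<_\xi)$ is a forest of height at most $\lambda$.
\end{lemma}

\begin{proof}
First let $T=\lambda^+$. By recursion on $\beta$ we define the set $D_\xi(\beta)\subset\beta$ of $<_\xi$-predecessors of $\beta$. We require it to be a $<_\xi$-downward closed $<_\xi$-chain of cardinality less than $\lambda$. We also require these sets to increase with $\xi$ and to have union $\beta$.

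Choose a cofinal subset $E\subset\beta$ of order type at most $\lambda$. Let $E_\xi$ be the largest initial segment of $E$ that is a $<_\xi$-chain and has order type at most $\xi$. Put
\[
D_\xi(\beta):=\bigcup_{\gamma\in E_\xi}\big(D_\xi(\gamma)\cup\{\gamma\}\big).
\]
This is a nested union of downward closed chains. It has cardinality less than $\lambda$ by regularity, and it increases with $\xi$. Given $\alpha<\beta$, choose $\gamma\in E$ with $\alpha\leq\gamma$. The set $\{\alpha\}\cup(E\cap[0,\gamma])$ has cardinality less than $\lambda$. By induction and regularity, for large $\xi$ it is a $<_\xi$-chain of order type at most $\xi$. For such $\xi$ we have $\alpha\in D_\xi(\beta)$.

For general $T$, declare $s<_\xi t$ if $s<t$ and $\hgt(s)<_\xi\hgt(t)$. The height function identifies the $<_\xi$-predecessors of $t$ with the chain $D_\xi(\hgt(t))$.
\end{proof}

\begin{notation}\label{ntn:chains}
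Let $S_n$ be the set of chains $p_0<\dots<p_n$ in $P$. Let $s,t\colon S_{n+1}\to S_n$ delete the last and the first element, respectively. Note that $st=ts$.
\end{notation}

\begin{lemma}\label{lem:shift}
Suppose that $\ac(P)\geq\beth_\omega$. For every $n$ and every map $c$ from $S_n$ to a countable set, there is an $e\in S_{n+1}$ with $c(se)=c(te)$.
\end{lemma}

\begin{proof}
Call a map $c\colon S_n\to Y$ \emph{proper} if there is no such $e$. Given a proper map $c\colon S_{n+1}\to Y$, define $c'\colon S_n\to2^Y$ by $c'(v)=\{c(e)\mid te=v\}$. Let $e\in S_{n+1}$. Then $c(e)\in c'(te)$. If also $c(e)\in c'(se)$, there is an $e'$ with $te'=se$ and $c(e')=c(e)$. The chains $e'$ and $e$ then glue to an element of $S_{n+2}$, contradicting properness. So $c'$ is proper.

Iterating, a proper map from $S_n$ to a countable set gives a proper map from $S_0=P$ to a set of cardinality at most $\beth_n$. Its fibers are antichains, so $\ac(P)\leq\beth_n$.
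\end{proof}

\section{Semi-orthogonal decompositions}\label{sec:sod}

In this section $L$ is an arbitrary localizing invariant.

\begin{definition}
A \emph{$P$-indexed semi-orthogonal decomposition} of $A\in\Catperf$ is a family of thick subcategories $(A_p)_{p\in P}$ that generate $A$ as a thick subcategory, such that $\map(A_p,A_q)=0$ unless $p\leq q$. Its \emph{comparison functor} is $\iota\colon\bigoplus_pA_p\to A$.
\end{definition}

Since $L$ need not preserve direct sums, a direct sum of $L$-equivalences need not be an $L$-equivalence. We therefore keep track of a stronger property.

\begin{definition}
A family $(f_i)_{i\in I}$ of morphisms in $\Catperf$ is \emph{uniform} if $\bigoplus_{j\in J}f_{\varphi(j)}$ is an $L$-equivalence for every set $J$ and every map $\varphi\colon J\to I$. A natural transformation is \emph{uniform} if its components form a uniform family.
\end{definition}

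\begin{theorem}\label{thm:induction}\leavevmode
\begin{enumerate}
\item If $\ac(P)<\aleph_\omega$, the comparison functor of every $P$-indexed semi-orthogonal decomposition is an $L$-equivalence.
\item Let $I$ be a directed poset with $|I|<\aleph_\omega$, and let $f$ be a uniform natural transformation of diagrams $I\to\Catperf$. Then $\colim_If$ is an $L$-equivalence.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Countably many antichains}

By an \emph{interval} we mean a nonempty convex subset of $\QQ$. A family of intervals is \emph{point-finite} if each rational number lies in only finitely many of its members.

\begin{lemma}\label{lem:swindle}
Let $\D$ be a stable $\infty$-category with countable sums, and $\D_0\subset\D$ a small full stable subcategory. Suppose given an object $\tau_J\in\D$ for each interval $J$, such that:
\begin{enumerate}
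\item[(a)] If $J=J'\sqcup J''$ with $J'<J''$, there is a cofiber sequence $\tau_{J''}\to\tau_J\to\tau_{J'}$.
\item[(b)] For each countable point-finite family $(J_k)$, the sum $\bigoplus_k\tau_{J_k}$ lies in $\D_0$.
\end{enumerate}
Then $[\tau_\QQ]=[\bigoplus_{q\in\QQ}\tau_{\{q\}}]$ in $\K_0(\D_0)$.
\end{lemma}

\begin{proof}
Enumerate $\QQ=\{q_0,q_1,\dots\}$. Let $J_n$ be the largest interval that contains $q_n$ and avoids $q_0,\dots,q_{n-1}$. Then $J_0=\QQ$, and $(J_n)$ is point-finite. Write $J_n=J_n^-\sqcup\{q_n\}\sqcup J_n^+$ in increasing order.

Each $J_n^\pm$ equals $J_m$, where $m\geq1$ is least with $q_m\in J_n^\pm$. Conversely, each $J_m$ with $m\geq1$ arises in this way exactly once: $q_n$ must be its endpoint of largest index. Summing the cofiber sequences from (a) over $n$ therefore gives
\[
\Big[\bigoplus_{n\geq0}\tau_{J_n}\Big]=\Big[\bigoplus_{n\geq0}\tau_{\{q_n\}}\Big]+\Big[\bigoplus_{m\geq1}\tau_{J_m}\Big].
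\]
All sums that occur lie in $\D_0$ by (b). Now cancel the last term.
\end{proof}

\begin{proposition}\label{prop:countable}
Theorem \ref{thm:induction}(1) holds when $\ac(P)\leq\aleph_0$.
\end{proposition}

\begin{proof}
Choose $h\colon P\to\QQ$ as in Lemma \ref{lem:kurepa}. For $J\subset\QQ$, let $A(J)$ be the thick subcategory generated by the $A_p$ with $h(p)\in J$. The fibers of $h$ are antichains, so $A(\{q\})\simeq\bigoplus_{h(p)=q}A_p$.

Let $U\subset\QQ$ be upward closed. The right adjoint $\tau_U$ to $\Ind(A(U))\subset\Ind(A)$ is the identity on $A(U)$ and vanishes on $A(\QQ\smallsetminus U)$. It therefore preserves $A$. Write an interval as $J=U\smallsetminus U'$ with $U'\subset U$ upward closed, and put $\tau_J:=\cofib(\tau_{U'}\to\tau_U)$. The restriction of $\tau_J$ to $A(\{q\})$ is the inclusion if $q\in J$, and zero otherwise.

Every object of $A$ lies in $A(F)$ for some finite $F$. So it is killed by all but finitely many of the functors attached to a point-finite family. Thus Lemma \ref{lem:swindle} applies to $\Funex(A,A)\subset\Funex(A,\Ind(A))$. Moreover, the $\tau_{\{q\}}$ assemble to a functor $g\colon A\to\bigoplus_pA_p$ with $g\iota\simeq\id$. The lemma gives $[\iota g]=[\id]$. By \eqref{eq:additivity}, $L(g)$ is inverse to $L(\iota)$.
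\end{proof}

\subsection{Oplax colimits over forests}

\begin{construction}\label{con:oplax}
Let $I$ be a poset and $A\colon I\to\Catperf$ a diagram. For $i\leq j$, write $x\mapsto x_j$ for the transition functor, and $r_{ij}\colon\Ind(A_j)\to\Ind(A_i)$ for the right adjoint of its Ind-completion. Consider the sections of the cocartesian fibration over $I^\op$ classified by the $r_{ij}$. These are coherent families of objects $M_i\in\Ind(A_i)$ and maps $r_{ij}M_j\to M_i$. They form a presentable stable $\infty$-category in which limits and colimits are computed pointwise. Let $O_I(A)$ be its subcategory of compact objects.

Evaluation at $j$ has a left adjoint $\ell_j$, given by relative left Kan extension. Explicitly, $(\ell_jy)_i$ is $r_{ij}y$ if $i\leq j$, and zero otherwise. The objects $\ell_jy$ with $y\in A_j$ are compact generators, and
\begin{equation}\label{eq:hom}
\map(\ell_ix,\ell_jy)\simeq
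\begin{cases}\map_{A_j}(x_j,y),&i\leq j,\\0,&\text{otherwise}.\end{cases}
\end{equation}
So $O_I(A)$ has an $I$-indexed semi-orthogonal decomposition with components $A_i$.

For $i\leq j$ and $x\in A_i$, the structure maps of a section are corepresented by a map $\ell_ix\to\ell_jx_j$. Let $N_I(A)\subset O_I(A)$ be the thick subcategory generated by the cofibers of these maps. Its right orthogonal consists of the cocartesian sections, which form $\lim_{I^\op}\Ind(A_i)\simeq\Ind(\colim_IA)$. We obtain a Karoubi sequence
\begin{equation}\label{eq:resolution}
N_I(A)\longrightarrow O_I(A)\longrightarrow\colim_IA.
\end{equation}

For a natural transformation $f\colon A\to B$, the right adjoints of the $\Ind(f_i)$ induce a functor on sections that preserves limits and colimits. Passing to left adjoints shows that \eqref{eq:resolution}, the functors $\ell_j$, and the maps $\ell_ix\to\ell_jx_j$ are natural in $A$. All three terms of \eqref{eq:resolution} take disjoint unions of posets to direct sums. If $I'\subset I$ is downward closed, extension by zero gives fully faithful functors $O_{I'}(A)\to O_I(A)$ and $N_{I'}(A)\to N_I(A)$.
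\end{construction}

\begin{lemma}\label{lem:kernel}
Let $T$ be a forest of height at most $\omega$, and let $A\colon T\to\Catperf$ have fully faithful transition functors. Let $T'\subset T$ be the set of nonminimal elements, and write $t^-$ for the immediate predecessor of $t\in T'$. Then the functors
\[
c_t\colon A_{t^-}\longrightarrow N_T(A),\qquad c_tx:=\cofib(\ell_{t^-}x\to\ell_tx_t),
\]
are fully faithful. Their images form a $(T')^\op$-indexed semi-orthogonal decomposition of $N_T(A)$.
\end{lemma}

\begin{proof}
Each relation in $T$ is a finite composite of relations $t^-<t$, so the images generate. Fix $t\in T'$ and $x\in A_{t^-}$, and put $U:=\{v\in T\mid v\geq t^-,\ v\not\geq t\}$. By \eqref{eq:hom},
\begin{equation}\label{eq:cone}
\map(c_tx,\ell_vy)\simeq
\begin{cases}\Omega\map_{A_v}(x_v,y),&v\in U,\\0,&v\notin U.\end{cases}
\end{equation}
For $u\in T'$ and $y\in A_{u^-}$, the spectrum $\map(c_tx,c_uy)$ is the cofiber of
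\[
\map(c_tx,\ell_{u^-}y)\longrightarrow\map(c_tx,\ell_uy_u).
\]
If neither $u^-$ nor $u$ lies in $U$, both terms vanish. If both do, the map is an equivalence, because $A_{u^-}\to A_u$ is fully faithful. If only $u^-$ lies in $U$, then $u=t$. If only $u$ does, then $u=t^-$. So $\map(c_tx,c_uy)=0$ unless $u\in\{t,t^-\}$, which proves semi-orthogonality.

For full faithfulness, use the natural transformation $c_t\to\Sigma\ell_{t^-}$. For $x,y\in A_{t^-}$ it induces maps
\[
\map(c_tx,c_ty)\longrightarrow\map(c_tx,\Sigma\ell_{t^-}y)\longleftarrow\map(\Sigma\ell_{t^-}x,\Sigma\ell_{t^-}y),
\]
compatible with the maps from $\map(x,y)$. The first is an equivalence since $\map(c_tx,\ell_ty_t)=0$ by \eqref{eq:cone}. The second is an equivalence since $\map(\ell_tx_t,\ell_{t^-}y)=0$. As $\ell_{t^-}$ is fully faithful, so is $c_t$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{thm:induction}]
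We prove the following three statements by induction on $n$.
\begin{itemize}
\item[$(\mathrm S_n)$] Part (1) holds whenever $\ac(P)\leq\aleph_n$.
\item[$(\mathrm F_n)$] If $T$ is a forest of height at most $\omega_n$, and $f$ is a uniform transformation of $T$-diagrams with fully faithful transition functors, then $\colim_Tf$ is an $L$-equivalence.
\item[$(\mathrm C_n)$] If $f$ is a uniform transformation of arbitrary $\omega_n$-diagrams, then $\colim_{\omega_n}f$ is an $L$-equivalence.
\end{itemize}
Note the following consequence of $(\mathrm S_n)$:
\begin{itemize}
\item[$(*)$] If $\ac(I)\leq\aleph_n$ and $f$ is a uniform transformation of $I$-diagrams, then $O_I(f)$ is an $L$-equivalence.
\end{itemize}
Indeed, the comparison functors identify $L(O_I(f))$ with $L(\bigoplus_if_i)$.

\smallskip\noindent\emph{Step 1: $(\mathrm S_0)$ and $(\mathrm F_0)$.}
The first is Proposition \ref{prop:countable}. Let $T$ and $f$ be as in $(\mathrm F_0)$. The levels of $T$ are antichains, so $\ac(T)\leq\aleph_0$, and $O_T(f)$ is an $L$-equivalence by $(*)$. Lemma \ref{lem:kernel} and $(\mathrm S_0)$ identify $L(N_T(f))$ with $L(\bigoplus_{t\in T'}f_{t^-})$, which is an equivalence by uniformity. Now apply \eqref{eq:resolution}.

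\smallskip\noindent\emph{Step 2: $(\mathrm S_n)$ and $(\mathrm F_n)$ imply $(\mathrm C_n)$.}
By $(*)$ and \eqref{eq:resolution}, it suffices to show that $N_{\omega_n}(f)$ is an $L$-equivalence. For any diagram $A$, the $\infty$-category $N_{\omega_n}(A)$ is the increasing union of its full subcategories $N_{[0,\alpha]}(A)$. Since $\omega_n$ is itself a forest of height $\omega_n$, by $(\mathrm F_n)$ it suffices to show that the family $(N_{[0,\alpha]}(f))_{\alpha<\omega_n}$ is uniform.

A direct sum of members of this family has the form $N_I(f)$ with $I=\coprod_j[0,\alpha_j]$. Here $\ac(I)\leq\aleph_n$, so $O_I(f)$ is an $L$-equivalence. So is $\colim_If\simeq\bigoplus_jf_{\alpha_j}$. By \eqref{eq:resolution}, so is $N_I(f)$.

\smallskip\noindent\emph{Step 3: $(\mathrm F_n)$ and $(\mathrm C_n)$ imply $(\mathrm F_{n+1})$.}
Apply Lemma \ref{lem:forests} with $\lambda=\omega_n$. The nerve of $T$ is the increasing union of the nerves of the $T_\xi$, so
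\[
\colim_Tf\simeq\colim_{\xi<\omega_n}\,\colim_{T_\xi}f.
\]
A direct sum of functors $\colim_{T_\xi}f$ is the colimit of $f$ over a disjoint union of forests $T_\xi$. That union is a forest of height at most $\omega_n$. So $(\mathrm F_n)$ shows that the family $(\colim_{T_\xi}f)_\xi$ is uniform, and $(\mathrm C_n)$ applies.

\smallskip\noindent\emph{Step 4: $(\mathrm S_n)$ and $(\mathrm F_{n+1})$ imply $(\mathrm S_{n+1})$.}
Write $P$ as an increasing union of subposets $P_\alpha$, for $\alpha<\omega_{n+1}$, with $\ac(P_\alpha)\leq\aleph_n$. Let $\iota_\alpha$ be the comparison functor of the thick subcategory generated by the $A_p$ with $p\in P_\alpha$. Then $\iota=\colim_\alpha\iota_\alpha$, and the transition functors are fully faithful. A direct sum of functors $\iota_\alpha$ is a comparison functor for a poset $\coprod_jP_{\alpha_j}$, which is again a union of $\aleph_n$ antichains. So $(\iota_\alpha)$ is uniform by $(\mathrm S_n)$, and $(\mathrm F_{n+1})$ applies.

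\smallskip
This completes the induction and proves (1). For (2), we show by induction on $n$ that the functors $\colim_Jf$, for directed $J\subset I$ with $|J|<\aleph_n$, form a uniform family. For $n=0$, each $J$ has a greatest element, so this is the hypothesis. For the inductive step, take a family of directed subsets $J_k$ with $|J_k|\leq\aleph_n$. By Iwamura's lemma, each $J_k$ is the union of an increasing sequence $(J_{k,\alpha})_{\alpha<\omega_n}$ of directed subsets of cardinality less than $\aleph_n$. Apply $(\mathrm C_n)$ to the uniform transformation $\alpha\mapsto\bigoplus_k\colim_{J_{k,\alpha}}f$.
\end{proof}

\section{Splitting results}\label{sec:splitting}

\subsection{Large \texorpdfstring{$\infty$}{infinity}-categories}

\begin{corollary}\label{cor:functors}
Let $\C\to P$ be a functor from a small $\infty$-category to a poset, and let $\E$ be dualizable. If $\ac(P)<\aleph_\omega$, or $L$ is $\aleph_n$-finitary for some $n$, then $\Lcont$ inverts the left Kan extension functor $\prod_p\Fun(\C_p,\E)\to\Fun(\C,\E)$.
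\end{corollary}

\begin{proof}
Put $A:=\Fun(\C,\Sp)^\omega$. Left Kan extension embeds $A_p:=\Fun(\C_p,\Sp)^\omega$ in $A$, as the thick subcategory generated by the functors $\Sigma^\infty_+\Map(c,-)$ with $c\in\C_p$. By the Yoneda lemma, the $A_p$ form a $P^\op$-indexed semi-orthogonal decomposition. The functor in the statement is $\Ind(\iota)\otimes\E$. So we must show that $\iota$ is an $L_\E$-equivalence, where $L_\E$ is as in Recollection \ref{rec:coefficients}.

If $\ac(P)<\aleph_\omega$, this is Theorem \ref{thm:induction}(1). In general, $\iota$ is the $\aleph_n$-filtered colimit of the comparison functors attached to the subsets of $P$ of cardinality less than $\aleph_n$. Each of these is an $L_\E$-equivalence, which gives the second case.
\end{proof}

Combining this with Recollections \ref{rec:coefficients} and \ref{rec:exodromy} completes the proof of Theorem \ref{thm:A}:

\begin{corollary}\label{cor:sheaves}
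Under the same hypotheses on $P$, $L$, and $\E$, let $(\X,P)$ be exodromic. Then $\Lcont$ inverts $\prod_p\LC(\X_p;\E)\to\Cons_P(\X;\E)$. If $L$ also preserves direct sums, then \eqref{eq:BH} holds.\qed
\end{corollary}

\begin{example}\label{ex:reals}
Every localizing invariant splits over $P=\RR$, although $\ac(\RR)=2^{\aleph_0}$ can consistently exceed $\aleph_\omega$. Indeed, let $P_m$ be the set $\RR$ ordered by $p<_mq$ if $q-p>1/m$. Each $P_m$ is a countable union of antichains. For $\C\to\RR$ we have $\C\simeq\colim_m\C\times_\RR P_m$, and all of these $\infty$-categories have the same fibers. Their comparison functors form a uniform family by Proposition \ref{prop:countable}, so Theorem \ref{thm:induction}(2) applies.
\end{example}

\begin{example}[exodromy cannot be dropped]\label{ex:spiral}
This example is a sheaf-theoretic form of the Toeplitz extension. Let $Y=\ZZ\cup\{+\infty\}$ with the order topology, and let $\X$ be the $\infty$-topos of sheaves on $Y$ that are equivariant for translation by $\ZZ$. Stratify it by the invariant open subset $\ZZ$. The strata are $\An$ and $\Fun(\mathrm B\ZZ,\An)$, so every sheaf is constructible.

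Let $k$ be a field. Sections over a compact open $V\subset Y$ are corepresented by a compact object $k[V]$ of $\Sh(\X;\Mod_k)$, and these objects generate. Put $A:=\Sh(\X;\Mod_k)^\omega$. The recollement gives a Karoubi sequence
\[
\Mod_k^\omega\longrightarrow A\longrightarrow\Mod_{k[z^{\pm1}]}^\omega,
\]
whose first functor sends $k$ to $k[\{0\}]$. For $V=[0,+\infty]$, translation gives $k[V]\simeq k[\{0\}]\oplus k[V]$. So the first functor is zero on $\K_0$, and $\K_0(A)$ embeds in $\K_0(k[z^{\pm1}])=\ZZ$. Formula \eqref{eq:BH} would give $\ZZ^2$.
\end{example}

\subsection{An invariant that does not split}

\begin{construction}
Fix an infinite poset $P$, and use Notation \ref{ntn:chains}. For $B\in\Catperf$, put $B_n:=\prod_{S_n}B$, and let $B_\infty$ be the colimit of the functors $s^*\colon B_n\to B_{n+1}$. Since $st=ts$, the functors $t^*$ induce an endofunctor $\sigma$ of $B_\infty$, naturally in $B$. Define
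\[
\Lambda_P(B):=\THH(B_\infty;\sigma).
\]
This is a localizing invariant by Lemmas \ref{lem:products} and \ref{lem:trace}. It is $|P|^+$-finitary, because products of at most $|P|$ factors commute with $|P|^+$-filtered colimits. Setting $M_n(x,y):=\map_{B_{n+1}}(s^*x,t^*y)$, we have
\begin{equation}\label{eq:lambda}
\Lambda_P(B)\simeq\colim_n\THH(B_n;M_n).
\end{equation}
\end{construction}

Theorem \ref{thm:B} is the following proposition applied to $P^\op$.

\begin{proposition}\label{prop:failure}
If $\ac(P)\geq\beth_\omega$, then $\iota\colon\bigoplus_P\Sp^\omega\to A:=\Fun(P^\op,\Sp)^\omega$ is not surjective on $\pi_0\Lambda_P$.
\end{proposition}

\begin{proof}
Write $p\mapsto y_p$ for the stable Yoneda functor $P\to A$. The family $y=(y_p)$ is an object of $A_0=\prod_PA$, and the maps $y_p\to y_q$ for $p<q$ form an element $m\in\pi_0M_0(y,y)$. We show that $[m]\in\pi_0\Lambda_P(A)$ is not in the image of $\iota$.

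Put $B:=\Sp^\omega$. Exact functors $A\to B$ correspond to functors $P\to B$. Let $\epsilon$ correspond to the constant functor at $\mathbb S$. Let $\delta$ correspond to $\bigoplus_p\mathbb S_p$, where $\mathbb S_p$ has value $\mathbb S$ at $p$ and vanishes elsewhere. Then $\epsilon\iota\simeq\delta\iota$, so it suffices to prove that $\epsilon_*[m]\neq\delta_*[m]$.

The functor $\delta$ sends each relation $p<q$ to a null map, so $\delta_*[m]=0$. At stage $n$ of \eqref{eq:lambda}, the class $\epsilon_*[m]$ is represented by $[u_n]$, where $u_n\in\pi_0M_n(\mathbb S,\mathbb S)$ is the identity of the constant family. We must show that $[u_n]\neq0$ for all $n$.

For a surjection $c\colon S_n\to Y$ onto a countable set, put $B_c:=\prod_YB$. Let $M_c$ be the restriction of $M_n$ along $c^*\colon B_c\to B_n$. These surjections are directed under refinement, and $B_n\simeq\colim_cB_c$. Indeed, there are only countably many finite spectra up to equivalence, and the homotopy groups of their mapping spectra are countable. Hence
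\[
\THH(B_n;M_n)\simeq\colim_c\THH(B_c;M_c).
\]
So if $[u_n]=0$, then $[u_n]$ already vanishes in $\pi_0\THH(B_c;M_c)$ for some $c$.

By Lemma \ref{lem:shift}, there is an $e\in S_{n+1}$ with $c(se)=c(te)=:v$. Evaluation at $v$, together with the projection
\[
M_c(x,x')=\prod_{e'\in S_{n+1}}\map(x_{c(se')},x'_{c(te')})\longrightarrow\map(x_v,x'_v)
\]
to the factor $e$, is a map of pairs $(B_c,M_c)\to(B,\map)$. It sends $[u_n]$ to $[\id_{\mathbb S}]\neq0$, a contradiction.
\end{proof}

\subsection{Small \texorpdfstring{$\infty$}{infinity}-categories}\label{sec:small}

The positive half of Theorem \ref{thm:D} does not use exodromy.

\begin{proposition}\label{prop:small}
Let $(\X,P)$ be any stratified $\infty$-topos with $\ac(P)\leq\aleph_0$, and let $\E$ be presentable and stable. Choose thick subcategories $A_p\subset\Sh(\X_p;\E)$. Let $A\subset\Sh(\X;\E)$ consist of the sheaves $F$ with $i_p^*F\in A_p$ for all $p$, and suppose that $A$ is essentially small. Then every localizing invariant inverts the restriction functor $\rho\colon A\to\prod_pA_p$.
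\end{proposition}

\begin{proof}
For a locally closed subset $S\subset P$, write $i_{S,!}$ for extension by zero from $\X_S$, and put $F_S:=i_{S,!}i_S^*F$. The restriction of $F_S$ to $\X_p$ is $i_p^*F$ if $p\in S$, and zero otherwise. If $S$ is an antichain, then $\X_S$ is the disjoint union of its strata, so $F_S\simeq\bigoplus_{p\in S}F_{\{p\}}$. Since each $i_p^*$ preserves sums, the formula $\gamma((F_p)_p):=\bigoplus_pi_{p,!}F_p$ defines a functor $\gamma\colon\prod_pA_p\to A$ with $\rho\gamma\simeq\id$.

Choose $h$ as in Lemma \ref{lem:kurepa}, and put $\tau_JF:=F_{h^{-1}(J)}$ for each interval $J$. We apply Lemma \ref{lem:swindle} to $\Funex(A,A)\subset\Funex(A,\Sh(\X;\E))$. Condition (a) is the open-closed cofiber sequence. Condition (b) holds because a point-finite sum of sheaves $\tau_JF$ restricts on $\X_p$ to a finite sum of copies of $i_p^*F$. We obtain $[\id]=[\gamma\rho]$, and conclude by \eqref{eq:additivity}.
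\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Proposition \ref{prop:small} and Recollection \ref{rec:exodromy} give (1)$\Rightarrow$(2). Since $\K$ preserves products, (2)$\Rightarrow$(3). Taking $\X=\Fun(P,\An)$ and $\E=\Sp$ gives (3)$\Rightarrow$(4).

Assume (4). Let $\epsilon,\delta\colon P\to\Sp^\omega$ be the constant functor at $\mathbb S$ and the functor $\bigoplus_p\mathbb S_p$, as before. Then $[\epsilon]=[\delta]$ in $\K_0(\Fun(P,\Sp^\omega))$. This equality follows from the relations given by finitely many cofiber sequences. Let $F_1,\dots,F_r$ list their terms together with $\epsilon$ and $\delta$. Put
\[
H_i(p):=\pi_*F_i(p)\otimes\QQ,\qquad P_N:=\Big\{p\in P\ \Big|\ \sum_i\dim H_i(p)\leq N\Big\}.
\]
Then $P=\bigcup_NP_N$. A poset whose chains have bounded finite length is a finite union of antichains. So it suffices to show that each $P_N$ has this property.

Suppose that $P_N$ has arbitrarily long finite chains. Color each pair $p<q$ in $P_N$ by the ranks of the $r$ maps $H_i(p)\to H_i(q)$. There are finitely many colors, so Ramsey's theorem gives $p_0<p_1<p_2$ whose three pairs have the same color. Put
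\[
V_i:=\operatorname{im}\big(H_i(p_0)\to H_i(p_1)\big),\qquad W_i:=\operatorname{im}\big(H_i(p_1)\to H_i(p_2)\big).
\]
Equality of the three ranks says that the composite $V_i\to H_i(p_1)\to W_i$ is an isomorphism. Thus $V_i$ is a retract of $H_i(p_1)$, naturally with respect to all maps between the $F_i$ and their shifts.

A retract of a long exact sequence is exact. So $F_i\mapsto\chi(V_i)$ is additive on the chosen cofiber sequences, and must agree on $\epsilon$ and $\delta$. But its values on these are $1$ and $0$. This contradiction proves (1).
\end{proof}

\subsection{Motivic equivalences}\label{sec:motives}

Write $\U\colon\Catperf\to\Mot$ for the universal finitary localizing invariant, and $\Calk(B)$ for the cofiber of $B\to\Ind(B)^{\omega_1}$ in $\Catperf$.

\begin{recollection}\label{rec:motives}
We use three results from the literature.
\begin{enumerate}
\item If $A\in\Catperf$ is $\omega_1$-compact, then there is an equivalence
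\[
\Omega^2\K\big(\Funex(A,\Calk^2(B))\big)\simeq\map(\U(A),\U(B)),
\]
natural in $B\in\Catperf$ \cite[Introduction and \S4]{E25b}. The left side preserves $\omega_1$-filtered colimits in $B$, so the right side does too.
\item The functor $\U$ exhibits $\Mot$ as the localization of $\Catperf$ at the motivic equivalences. Every exact functor $A\to B$ factors as a fully faithful functor $A\to B'$ followed by a quotient functor $B'\to B$ with kernel $\Ind(A)^{\omega_1}$. Here $B'$ is a lax pullback of $B$ and $\Ind(A)^{\omega_1}$ \cite[Theorem 1.5 and \S2]{RSW}.
\item The map $\D^\simeq\to\Omega^\infty\K(\D)$ is initial among natural maps from the core to a grouplike additive anima-valued functor \cite{HLS}. No compatibility with filtered colimits is required of the target.
\end{enumerate}
\end{recollection}

\begin{lemma}\label{lem:countable-acyclic}
Let $(A_j)_{j\in J}$ be any family of $\omega_1$-compact objects of $\Catperf$ with $\U(A_j)=0$. Then $L(\bigoplus_jA_j)=0$ for every localizing invariant $L$.
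\end{lemma}

\begin{proof}
Put $A:=\bigoplus_jA_j$. For a family $B_\bullet=(B_j)_{j\in J}$, set $\D(B_\bullet):=\prod_j\Funex(A_j,B_j)$ and
\[
\Phi(B_\bullet):=\Omega^\infty\K(\D(B_\bullet)),\qquad\Psi(B_\bullet):=\Map\Big(L(A),L\big(\textstyle\bigoplus_jB_j\big)\Big).
\]
The functor $\D\mapsto\Map(L(A),L(\D\otimes A))$ is grouplike and additive, and receives the map $d\mapsto L(d\otimes-)$ from the core. Apply Recollection \ref{rec:motives}(3), and compose with evaluation $\D(B_\bullet)\otimes A\to\bigoplus_jB_j$. This gives a natural map $\Phi\to\Psi$ sending $[(F_j)]$ to $L(\bigoplus_jF_j)$.

By the Eilenberg swindle, both $\Phi$ and $\Psi$ are contractible on the family $\Ind(B_\bullet)^{\omega_1}$. Applying them twice to the Karoubi sequences defining $\Calk$ therefore gives a commutative square
\[
\begin{array}{ccc}
\Phi(A_\bullet)&\longrightarrow&\Omega^2\Phi(\Calk^2A_\bullet)\\
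\downarrow&&\downarrow\\
\Psi(A_\bullet)&\longrightarrow&\Omega^2\Psi(\Calk^2A_\bullet).
\end{array}
\]
The bottom map is an equivalence because $L$ is localizing. The top right corner is contractible by Recollection \ref{rec:motives}(1), since $\K$ preserves products. So the left map is null. Its image contains the identity of $L(A)$, and hence $L(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $L$ be $\aleph_n$-finitary. Factor a motivic equivalence as in Recollection \ref{rec:motives}(2). The second functor is inverted by every localizing invariant, so the cofiber of the first has zero motive. It therefore suffices to show that $\U(A)=0$ implies $L(A)=0$.

As $\Catperf$ is compactly generated, we can write $A=\colim_{i\in I}A_i$ with $I$ a directed poset and each $A_i$ compact. For a countable directed subset $J\subset I$, put $A_J:=\colim_{i\in J}A_i$. These objects are $\omega_1$-compact, and $A$ is their $\omega_1$-filtered colimit. By Recollection \ref{rec:motives}(1), each $J$ is contained in a countable directed $J'$ for which $\U(A_J)\to\U(A_{J'})$ is null. Iterate this countably many times and take the union. It follows that every countable subset of $I$ lies in a countable directed $J$ with $\U(A_J)=0$.

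For each finite $F\subset I$, choose such a set $J_F$ by induction on $|F|$, so that it contains $F$ and all $J_{F'}$ with $F'\subsetneq F$. For $Y\subset I$, put
\[
A^Y:=\colim_{F\subset Y\text{ finite}}A_{J_F}.
\]
By Lemma \ref{lem:countable-acyclic}, the functors $0\to A_{J_F}$ form a uniform family. So Theorem \ref{thm:induction}(2) gives $L(A^Y)=0$ whenever $|Y|<\aleph_n$. Finally, $A\simeq A^I$ is the $\aleph_n$-filtered colimit of these $A^Y$, so $L(A)=0$.

For the last assertion, let $P$ be the ordinal $\beth_\omega$. The functor $\iota$ of Proposition \ref{prop:failure} is a motivic equivalence by Corollary \ref{cor:functors}. It is not inverted by the $\beth_\omega^+$-finitary invariant $\Lambda_P$.
\end{proof}

\end{document}
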